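\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\ep}{\varepsilon}

\newtheorem{assump}{Assumption}
\newtheorem{thm}{Theorem}
\newtheorem{corr}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{Bound Entanglement in Fermionic Gaussian and Thermal States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether the entanglement of fermionic Gaussian and thermal states can be distilled. We show that a fermionic Gaussian state can be bound entangled even when its partial transpose is negative, which is impossible for bosonic Gaussian states. To each full rank Gaussian state we attach an explicit number $k\in[0,1)$, which vanishes exactly for separable states. If $0<k\le 3-2\sqrt2$, the state is entangled, yet no number of copies yields a Bell pair or a secret bit under local operations and two-way communication. If $k>\sqrt2-1$, the state is distillable. We then treat interacting fermions with $r$-local interactions of local strength $J$, in any geometry. Their Gibbs states are entangled at every temperature across any cut that particles can hop over. We prove that the distillable entanglement and the secret key are nevertheless exactly zero across every cut once the inverse temperature is at most $1/(20rJ)$, whatever the size of the system.
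\end{abstract}

\noindent\textbf{Keywords:} Bound Entanglement, Fermionic Gaussian State, Gibbs State, Partial Transpose, Secret Key

\section{Introduction}\label{sec:intro}

Fermionic modes carry quantum information in many settings, including fermionic quantum computers \citep{bravyi2002} and superconducting wires \citep{kitaev2001}. Their entanglement theory differs from that of spins and bosons, because physical operations must respect the parity of the particle number \citep{banuls2007}. A basic question about any noisy entangled state is whether two parties who hold many copies of it can distill Bell pairs by local operations and classical communication. Entangled states for which they cannot are called bound entangled \citep{horodecki1998}. The question has been answered for two central families of states. A bosonic Gaussian state is distillable exactly when its partial transpose has a negative eigenvalue \citep{giedke2001}. A Gibbs state of locally interacting spins is separable above a constant temperature, so that nothing is left to distill \citep{bakshi2024}.

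In this paper we take up both families for fermions. Neither answer carries over. A separable fermionic state commutes with the parity of each party, and a single hopping term across the cut destroys this property at every finite temperature. Thermal entanglement of fermions therefore has no sudden death \citep{parez2024}. There are distillation schemes for fermionic Gaussian states \citep{kadar2012}, and their negativity has been studied in detail \citep{eisler2015,eisert2018,shapourian2019}. \citet{ramkumar2025} proved that high temperature Gibbs states are mixtures of Gaussian states, but Gaussian states can be maximally entangled. To our knowledge, it has not been known whether any entangled fermionic Gaussian state is undistillable, or whether the entanglement that survives at high temperature can be distilled.

The smallest example already shows the difficulty. Give one mode to Alice and one to Bob, and take the Gibbs state of $H=-(c_A^*c_B+c_B^*c_A)$. At any finite temperature, enough copies of this state have a negative partial transpose, even after both parties measure their parities. So the standard proof of undistillability is never available. We shall see that the state is bound entangled for $0<\beta\le\frac12\ln2\approx0.35$, and distillable for $\beta>\ln(1+\sqrt2)\approx0.88$.

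The closest earlier work is that of \citet{faisal2026}, who proved that bound entanglement with a negative partial transpose exists for ordinary qudits. He writes a state as a maximally entangled vector with noise on both sides, and shows that the noise obeys a Schwarz inequality with its factors in reversed order. That such an inequality also excludes a secret key is shown there and by \citet{blakaj2026}, building on \citet{openai2026}; see also \citet{das2026} and \citet{zhu2026}. We adopt this strategy. The certificates in these works apply to ordinary tensor products, however, while odd operators on different copies of a fermionic state anticommute. The spectral criterion of \citet{johnston2026} does not help either, since it needs an eigenvalue ratio that tends to one as the dimension grows. Our main contribution is the reversed inequality for fermionic noise on any number of modes. It comes from an identity in the exterior algebra and needs no computer.

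We work with the model
\[
\sigma=\prod_{j=1}^n(1+k_j\,i\xi_j\zeta_j),
\]
where the $\xi_j$ are Majorana operators of Alice and the $\zeta_j$ are Majorana operators of Bob. We call each factor a dimer of strength $|k_j|$. We prove that dimers of strength at most $3-2\sqrt2$ yield no secret key, however many are available. We then decompose Gaussian states and high temperature Gibbs states into dimers. This settles the two questions above. It does not locate the exact threshold, which we confine to the interval $[3-2\sqrt2,\sqrt2-1]$.

Section~\ref{sec:model} sets up the model and relates it to Gaussian states. Section~\ref{sec:criterion} introduces the inequality by which we exclude distillation. The results for dimers and Gaussian states are in Section~\ref{sec:theory}, and Section~\ref{sec:gibbs} extends them to interacting fermions. Section~\ref{sec:examples} works through examples, and Section~\ref{sec:conclusion} lists what remains open. All proofs are in the Appendix.

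\medskip
\noindent\textbf{Notations:} We write $X^*$ for the adjoint, $\|X\|$ for the operator norm and $\|X\|_1$ for the trace norm. The relation $X\le Y$ means that $Y-X$ is positive semidefinite. The constant $k_0$ always stands for $3-2\sqrt2=(\sqrt2-1)^2$.

\section{Majorana Dimer Model}\label{sec:model}

\subsection{Fermionic States and Distillation}\label{sec:states}

A system of $\nu$ modes is described by Hermitian unitaries $\gamma_1,\dots,\gamma_{2\nu}$ on a space of dimension $2^\nu$ that anticommute pairwise. An operator is even (odd) if it is a combination of products of an even (odd) number of them. A state is an even positive semidefinite operator of trace one. Copies of a state live on disjoint sets of modes, and their joint state is the product.

Each mode belongs to Alice or to Bob, and each party has at least one. Their Majorana operators generate algebras $\cA$ and $\cB$, with even parts $\cA_0$ and $\cB_0$. Elements of $\cA_0$ commute with $\cB$, and elements of $\cB_0$ commute with $\cA$. The parity operators of the two parties are $\Pi_A$ and $\Pi_B$. A state is \emph{separable} if it is a sum of products $AB$ with $0\le A\in\cA_0$ and $0\le B\in\cB_0$, and \emph{entangled} otherwise. Separable states commute with $\Pi_A$.

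Compressing a state $\rho$ to the joint eigenspaces of $\Pi_A$ and $\Pi_B$ gives four ordinary bipartite operators, the parity blocks. We say that $\rho$ is \emph{NPT} if the partial transpose of some block has a negative eigenvalue. Equivalently,
\begin{equation}\label{eq:npt}
\sum_{i,j}\tr(\rho\,X_i^*X_j\,Y_jY_i^*)<0\quad\text{for some }X_i\in\cA_0,\ Y_i\in\cB_0 .
\end{equation}
This notion involves only correlations that local measurements can see.

In a protocol, the parties may add local modes in the vacuum, apply local instruments whose Kraus operators are each even or odd, and talk in public. Qubits are available, since a qubit can be stored in two modes. An eavesdropper holds a purification of the input and hears the transcript. At the end Alice and Bob output bits $x$ and $y$. Let $\omega_{xy}$ be the unnormalized state of the eavesdropper for this outcome. The error of the protocol is
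\[
\delta=\min_{\chi}\sum_{x,y}\big\|\omega_{xy}-\tfrac12\mathbf 1_{x=y}\,\chi\big\|_1,
\]
where $\chi$ runs over her states. We call $\rho$ \emph{keyless} if $\delta\ge1/2$ for every protocol on any number of copies, even after conditioning on a set of transcripts of arbitrarily small positive probability. A keyless state has zero distillable key. It also has zero distillable entanglement, because measuring an accurate Bell pair gives an accurate secret bit.

\subsection{Dimer Mixtures}

Let $\xi_1,\dots,\xi_n\in\cA$ and $\zeta_1,\dots,\zeta_n\in\cB$ be odd Hermitian unitaries that anticommute pairwise. They need not be linear in the $\gamma_x$. The operators $i\xi_j\zeta_j$ are then commuting Hermitian unitaries. A \emph{dimer product} is an operator
\begin{equation}\label{eq:dimer}
\sigma=\prod_{j=1}^n(1+k_j\,i\xi_j\zeta_j),\qquad -1\le k_j\le 1,\quad n\ge0 .
\end{equation}
A \emph{dimer mixture} is a state of the form
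\begin{equation}\label{eq:mixture}
\rho=\sum_{l=1}^L F_l\,\sigma_l\,F_l^*,\qquad F_l=F_{l,A}F_{l,B},\quad F_{l,A}\in\cA_0,\quad F_{l,B}\in\cB_0,
\end{equation}
where each $\sigma_l$ is a dimer product. The number $n$, the strengths and the operators $\xi_j,\zeta_j$ may all depend on $l$.

\subsection{Dimer Decomposition of a Gaussian State}

For a real antisymmetric $2\nu\times2\nu$ matrix $M$, put $Q(M)=\frac i2\sum_{x,y}M_{xy}\gamma_x\gamma_y$. The full rank Gaussian states are the states $\rho\propto e^{Q(M)}$. Let $\Theta$ be the diagonal matrix with entries $-1$ at the indices of Alice and $+1$ at those of Bob.

\begin{lem}\label{lem:normal}
Let $\rho\propto e^{Q(M)}$. There are positive definite $g_A\in\cA_0$ and $g_B\in\cB_0$ and a dimer product $\sigma$, with all $k_j\in[0,1)$, such that $\rho=g_Ag_B\,\sigma\,g_Ag_B$. The largest strength is
\begin{equation}\label{eq:index}
k(\rho):=\max_jk_j=\tanh\big(\tfrac14\ln\lambda\big),
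\end{equation}
where $\lambda$ is the largest eigenvalue of $e^{2iM}\Theta e^{-2iM}\Theta$.
\end{lem}

Normal forms of this kind appear in \citet{botero2004} and \citet{spee2018}. We include a short proof of the version we use.

\section{Excluding Distillation through a Trace Norm Criterion}\label{sec:criterion}

Consider the following condition on a state $\rho$. For all positive semidefinite $A_0,A_1\in\cA_0$ and $B_0,B_1\in\cB_0$,
\begin{equation}\label{eq:criterion}
\tr\big[\rho\,(A_0-A_1)(B_0-B_1)\big]\ \le\ \big\|\rho^{1/2}(A_0B_0-A_1B_1)\rho^{1/2}\big\|_1 .
\end{equation}
If $A_x$ and $B_y$ are the effects that produce the two output bits, the left side is the probability of agreement minus the probability of disagreement. The right side measures how well the eavesdropper can tell the outcome $00$ from the outcome $11$.

\begin{lem}\label{lem:criterion}
If \eqref{eq:criterion} holds for every number of copies of $\rho$, then $\rho$ is keyless.
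\end{lem}

Before the formal results, we describe informally why weak dimers satisfy \eqref{eq:criterion}. Dimers of strength $s^2$ arise from a pure state $u$ of perfect dimers when every Majorana operator is damped by the factor $s$. Move this noise from the state to the effects, which become $\hat A_x$ and $\hat B_y$. If the parties rarely disagree, then $u$ splits as $z+(u-z)$, where $\hat A_0\hat B_0$ is small on $z$ and $\hat A_1\hat B_1$ is small on $u-z$. This uses only that the effects of Alice commute with those of Bob.

The vector $z$ defines an operator $R$ on the space of the eavesdropper, which she would like to use as a guess of the common bit. Complete positivity of the noise bounds $RR^*$. To measure the Hermitian part of $R$, she also needs a bound on $R^*R$. For fermions $R$ is an even polynomial in creation operators. Normal ordering turns $R^*R$ into an alternating sum of positive terms, and at $s=\sqrt2-1$ the noise produces exactly the same terms with all signs positive.

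\section{Theoretical Results}\label{sec:theory}

\subsection{Assumption and Undistillability of Dimer Mixtures}\label{sec:dimers}

We impose one condition on the model.

\begin{assump}[Weak Dimers]\label{as:weak}
The state $\rho$ has the form \eqref{eq:mixture}, and $|k_j|\le k_0$ for every dimer of every $\sigma_l$.
\end{assump}

The assumption places no limit on the number of dimers or on the filters $F_l$.

To state the main lemma, let $\xi_1,\zeta_1,\dots,\xi_n,\zeta_n$ act irreducibly. Put $d_j=(\xi_j-i\zeta_j)/2$, $n_j=d_j^*d_j$ and $N=\sum_jn_j$. The $d_j$ are annihilation operators, and $i\xi_j\zeta_j=1-2n_j$. Let $u$ be their vacuum. For $I\subseteq\{1,\dots,n\}$, let $d_I$ be the product of the $d_j$, $j\in I$, in increasing order. A vector is even if it is a combination of the $d_I^*u$ with $|I|$ even. Exterior multiplication is the linear map $v\mapsto\ep(v)$ given by $\ep(d_I^*u)=d_I^*$. Fix the constants
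\[
q=\sqrt2-1,\qquad p=1-q,\qquad t=q/p=2^{-1/2},
\]
for which $p-q=q^2=k_0$. Let $\cN$ be the linear map that multiplies each product of $\ell$ distinct generators $\xi_j,\zeta_j$ by $q^\ell$. It belongs to the fermionic Ornstein--Uhlenbeck semigroup \citep{carlen1993}. It maps the vacuum to the state of $n$ dimers of strength $k_0$:
\begin{equation}\label{eq:W}
W:=\cN(uu^*)=2^{-n}\prod_{j=1}^n(1+k_0\,i\xi_j\zeta_j)=p^nt^N .
\end{equation}

\begin{lem}\label{lem:main}
Let $z$ be an even vector, $v=t^{N/2}z$ and $R=\ep(v)$. Then
\begin{align}
W^{-1/2}\cN(zz^*)W^{-1/2}&=\sum_I\ep(d_Iv)\,\ep(d_Iv)^*,\label{eq:noise}\\
R^*R&=\sum_I(-1)^{|I|}\,\ep(d_Iv)\,\ep(d_Iv)^*.\label{eq:wick}
\end{align}
In particular, both $RR^*$ and $R^*R$ are at most $W^{-1/2}\cN(zz^*)W^{-1/2}$.
\end{lem}

\begin{thm}\label{thm:dimers}
Under Assumption~\ref{as:weak}, inequality \eqref{eq:criterion} holds for every number of copies of $\rho$. Hence $\rho$ is keyless.
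\end{thm}

\begin{rem}
Parity superselection is essential to the proof. Identity \eqref{eq:wick} needs $z$ to be even, and the vector $z$ that we use is even because the effects of the two parties are.
\end{rem}

The next result shows that the partial transpose criterion could not have given Theorem~\ref{thm:dimers}, for any positive constant in place of $k_0$.

\begin{thm}\label{thm:npt}
If a state $\rho$ does not commute with $\Pi_A$, then $m$ copies of $\rho$ are NPT for all large $m$.
\end{thm}

\subsection{Gaussian States}

Together with Lemma~\ref{lem:normal}, these theorems give the following classification.

\begin{thm}\label{thm:gaussian}
Let $\rho$ be a full rank fermionic Gaussian state, with $k(\rho)$ given by \eqref{eq:index}.
\begin{enumerate}
\item[(i)] If $k(\rho)=0$, then $\rho$ is a product state. Otherwise $\rho$ is entangled, and sufficiently many copies of it are NPT.
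\item[(ii)] If $k(\rho)\le3-2\sqrt2$, that is, if $\lambda\le2$, then $\rho$ is keyless.
\item[(iii)] If $k(\rho)>\sqrt2-1$, that is, if $\lambda>3+2\sqrt2$, then $\rho$ is distillable.
\end{enumerate}
\end{thm}

\begin{rem}
Copies of a Gaussian state form a Gaussian state with the same value of $k(\rho)$. So there are NPT Gaussian states that are bound entangled, and the theorem of \citet{giedke2001} is false for fermions.
\end{rem}

Since $\lambda\le e^{4\|M\|}$, part (ii) yields a condition that does not refer to the cut.

\begin{corr}\label{cor:free}
The Gibbs state of a quadratic Hamiltonian $H=Q(M)$ is keyless across every bipartition of the modes whenever $\beta\|M\|\le\frac14\ln2$.
\end{corr}

\section{Interacting Fermion Models}\label{sec:gibbs}

We now turn to Gibbs states that are not Gaussian. For $S\subseteq\{1,\dots,2\nu\}$ of even size, let $\Gamma_S=i^{|S|/2}\prod_{x\in S}\gamma_x$, with the factors in increasing order. This is a Hermitian unitary. Up to an additive constant, every even Hamiltonian has the form
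\begin{equation}\label{eq:H}
H=\sum_{S\in\mathcal E}h_S\Gamma_S,\qquad h_S\in\mathbb R\setminus\{0\},
\end{equation}
where $\mathcal E$ is a family of nonempty sets of even size.

\begin{assump}[Bounded Local Strength]\label{as:local}
In \eqref{eq:H}, $|S|\le r$ for all $S\in\mathcal E$, where $r\ge2$, and $\sum_{S\ni x}|h_S|\le J$ for every index $x$.
\end{assump}

There is no condition on the geometry or on the number of terms that meet an index. Summable long range interactions are therefore included.

\begin{lem}\label{lem:cluster}
Under Assumption~\ref{as:local}, if $0\le\beta\le1/(20rJ)$, then $e^{-\beta H}$ is a nonnegative linear combination of products $\prod_l(1\pm k_0\Gamma_{S_l})$ in which the sets $S_l$ are pairwise disjoint and of even size.
\end{lem}

Decompositions of this type are due to \citet{bakshi2024} for spins and \citet{ramkumar2025} for fermions. We derive the version above from a standard polymer expansion \citep{kotecky1986} and the positivity argument behind the measure of \citet{shearer1985}; see also \citet{scott2005}. Once a cut is chosen, each factor in Lemma~\ref{lem:cluster} is either separable or a weak dimer.

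\begin{thm}\label{thm:gibbs}
Suppose Assumption~\ref{as:local} holds, and let $\rho_\beta\propto e^{-\beta H}$. Fix any bipartition of the modes.
\begin{enumerate}
\item[(i)] If $0\le\beta\le1/(20rJ)$, then $\rho_\beta$ is keyless.
\item[(ii)] If some $S\in\mathcal E$ contains an odd number of indices of Alice, then for every $\beta>0$ the state $\rho_\beta$ is entangled, and sufficiently many copies of it are NPT.
\end{enumerate}
\end{thm}

\begin{rem}
For fixed $r$, the order $1/J$ is optimal. The Hamiltonian $H=-J\,i\xi\zeta$, with one Majorana operator on each side, has $k(\rho_\beta)=\tanh\beta J$. By Theorem~\ref{thm:gaussian}, it is distillable for $\beta J>\frac12\ln(1+\sqrt2)$.
\end{rem}

\section{Examples}\label{sec:examples}

\subsection{Identical Dimers}\label{sec:identical}

Take an even number $m$ of dimers of strength $k$, so that each party has $m/2$ modes, and put $\theta=\arctan k$. By \eqref{eq:pt} in the Appendix, the state is NPT when $m\theta>\pi/2$. Since $k_0>\tan(\pi/20)$, ten dimers of strength $k_0$ form an NPT bound entangled Gaussian state of $5+5$ modes.

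The same formula shows that the partially transposed parity blocks have total trace norm $(1+k^2)^{m/2}\,\mathbb E|\cos\ell\theta|$, where $\ell$ is a sum of $m$ independent uniform signs. We have $\mathbb E|\cos\ell\theta|\ge\mathbb E\cos^2\ell\theta=\frac12(1+\cos^m2\theta)\ge\frac12$. So for $0<k\le k_0$ the logarithmic negativity grows linearly in $m$, while the key stays zero.

Now take $m=6$ and a parity block on which $\prod_j i\xi_j\zeta_j=-1$. It acts on $\mathbb C^4\otimes\mathbb C^4$ and is invariant under the diagonal action of $\mathrm{Spin}(6)\cong\mathrm{SU}(4)$. With $\kappa=(1+k)/(1-k)$, its eigenvalues are proportional to $\kappa^2+\kappa^{-2}$ and $2$, with multiplicities $6$ and $10$. It is therefore a Werner state. At $k=\sqrt2-1$ the ratio of the eigenvalues is $3$, and the block is proportional to $1-\frac12\mathrm{SWAP}$.

\subsection{Lattice Fermions}

Consider hopping with amplitude $\tau>0$ on a graph of maximal degree $\Delta$,
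\[
H_0=-\tau\sum_{\{a,b\}}(c_a^*c_b+c_b^*c_a).
\]
Here $\|M\|\le\tau\Delta/2$. By Corollary~\ref{cor:free} and Theorem~\ref{thm:gibbs}(ii), when $0<\beta\tau\Delta\le\frac12\ln2$ the Gibbs state is bound entangled across every cut that is crossed by an edge. A single edge consists of two dimers of strength $\tanh(\beta\tau/2)$, which gives the numbers quoted in Section~\ref{sec:intro}.

The Hubbard model has two spin species with this hopping, an interaction $U\sum_a(n_{a\uparrow}-\frac12)(n_{a\downarrow}-\frac12)$ and a chemical potential $\mu$. Assumption~\ref{as:local} holds with $r=4$ and $J=\tau\Delta/2+|U|/4+|\mu|/2$. So the same conclusion holds at all finite temperatures $1/\beta\ge40\tau\Delta+20|U|+40|\mu|$.

\section{Conclusion and Discussion}\label{sec:conclusion}

We have shown that weak Majorana dimers yield neither Bell pairs nor a secret key, in any number. It follows that fermionic Gaussian states can be NPT and bound entangled. It also follows that distillable entanglement in local fermionic systems vanishes above a temperature independent of the system size, although entanglement itself persists.

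Two questions remain. First, we do not know what happens for $3-2\sqrt2<k(\rho)\le\sqrt2-1$. We expect that the threshold for distillability is $\sqrt2-1$, but we have no proof. By Section~\ref{sec:identical}, a proof would show that the Werner state $1-\frac12\mathrm{SWAP}$ of two ququarts is undistillable, which is an open case of the conjecture of \citet{divincenzo2000} and \citet{dur2000}. Second, Theorem~\ref{thm:gibbs} gives no size independent temperature for models such as the quartic Sachdev--Ye--Kitaev model, where $J$ grows with the number of modes.

\newpage
\appendix
\centerline{\bf\Large Appendix}

\section{Proof of Lemmas~\ref{lem:normal} and \ref{lem:criterion}}

\noindent\emph{Proof of Lemma~\ref{lem:normal}.}
Let $\mathcal G$ be the group generated by the operators $e^{Q(M)}$ with $M$ complex antisymmetric. It is connected and semisimple. By the Cartan decomposition \citep[Theorem 6.31]{knapp2002}, each element is a unitary times $e^{Q(M)}$ with $M$ real. Since the polar decomposition is unique, the positive definite elements of $\mathcal G$ are exactly the $e^{Q(M)}$ with $M$ real. Their real powers lie in $\mathcal G$.

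Positive scalars can be absorbed in $g_A$, so take $\rho=e^{Q(M)}$. Put $\tilde\rho=\Pi_A\rho\Pi_A=e^{Q(\Theta M\Theta)}$, and let $g$ be the positive square root of the geometric mean,
\[
g^2=\rho^{1/2}\big(\rho^{-1/2}\tilde\rho\,\rho^{-1/2}\big)^{1/2}\rho^{1/2}.
\]
Then $g=e^{Q(M_1)}$ with $M_1$ real. The geometric mean is symmetric in its arguments, and conjugation by $\Pi_A$ exchanges them. Hence $g$ commutes with $\Pi_A$, so $M_1$ commutes with $\Theta$. This gives $g=g_Ag_B$ with even positive definite local factors.

Write $g^{-1}\rho g^{-1}=e^{Q(M_2)}$ with $M_2$ real. From $g^2\rho^{-1}g^2=\tilde\rho$ we get $g\rho^{-1}g=g^{-1}\tilde\rho g^{-1}$, that is, $-M_2=\Theta M_2\Theta$. So $M_2$ has only off-diagonal blocks. Their singular value decomposition gives $Q(M_2)=\sum_js_j\,i\xi_j\zeta_j$ with $s_j\ge0$, where the $\xi_j$ and the $\zeta_j$ are orthonormal real combinations of the Majorana operators of Alice and of Bob. Thus $e^{Q(M_2)}$ is proportional to \eqref{eq:dimer} with $k_j=\tanh s_j$.

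Conjugation by $e^{Q(M)}$ acts on the span of the $\gamma_x$ as $e^{2iM}$. Therefore $e^{2iM}=e^{2iM_1}e^{2iM_2}e^{2iM_1}$, and
\[
e^{2iM}\Theta e^{-2iM}\Theta=e^{2iM_1}e^{4iM_2}e^{-2iM_1}.
\]
The eigenvalues of this matrix are positive, and the largest is $\exp(4\max_js_j)$. This proves \eqref{eq:index}. \qed

\medskip
\noindent\emph{Proof of Lemma~\ref{lem:criterion}.}
Let $\rho$ now denote the joint state of the copies, and fix a transcript $\mathsf t$. For each sequence of private outcomes, the total Kraus operator is $\pm K_AK_B$, where each factor is local, has a definite parity, and depends only on $\mathsf t$ and on the outcomes of its owner. Sum over the private outcomes and take the vacuum expectation on the added modes. The effect of the event $(\mathsf t,x,y)$ is then $A_{\mathsf t,x}B_{\mathsf t,y}$, with positive semidefinite $A_{\mathsf t,x}\in\cA_0$ and $B_{\mathsf t,y}\in\cB_0$.

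Up to a transposition and a fixed isometry, the state of the eavesdropper on this event is $\rho^{1/2}A_{\mathsf t,x}B_{\mathsf t,y}\rho^{1/2}$. She knows $\mathsf t$, so $\omega_{xy}$ is the direct sum of these operators over the accepted transcripts, divided by the probability of acceptance. Summing \eqref{eq:criterion} over those transcripts gives
\[
\tr(\omega_{00}+\omega_{11}-\omega_{01}-\omega_{10})\le\|\omega_{00}-\omega_{11}\|_1 .
\]
The left side is at least $1-\delta$ and the right side is at most $\delta$. Hence $\delta\ge1/2$. \qed

\section{Proof of Lemma~\ref{lem:main}}

We first factor the noise. We have $\cN=\prod_j\cN_j$, where $\cN_j$ damps only $\xi_j$ and $\zeta_j$. Define
\[
\mathcal L_j(X)=X+t\,d_jXd_j^*,\qquad \mathcal M_j(X)=p\,\big(t^{n_j}Xt^{n_j}+t\,d_j^*Xd_j\big).
\]
We claim that $\cN_j=\mathcal M_j\mathcal L_j$ on even operators. An even operator can be written as
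\[
(1-n_j)X_1+n_jX_2+d_jX_3+d_j^*X_4,
\]
where the $X_i$ involve only the other modes, $X_1,X_2$ are even, and $X_3,X_4$ are odd. Both $X\mapsto d_jXd_j^*$ and $X\mapsto d_j^*Xd_j$ annihilate the last two terms. So all three maps leave the $X_i$ unchanged, and act on the factors in front of them as follows, where we use $pt=q$ and $t^2=1/2$:
\[
\begin{array}{c|cccc}
&1-n_j&n_j&d_j&d_j^*\\\hline
\cN_j&p(1-n_j)+qn_j&q(1-n_j)+pn_j&qd_j&qd_j^*\\
\mathcal L_j&1-n_j&t(1-n_j)+n_j&d_j&d_j^*\\
\mathcal M_j&p(1-n_j)+qn_j&\frac p2n_j&qd_j&qd_j^*
\end{array}
\]
The claim follows from $tp=q$ and $tq=p/2$.

Maps with different $j$ commute, and $d_j^*t^{n_j}=d_j^*$. Hence $\cN=\mathcal M\mathcal L$ on even operators, where
\begin{equation}\label{eq:kraus}
\mathcal L(X)=\sum_It^{|I|}d_IXd_I^*,\qquad \mathcal M(X)=p^n\sum_It^{|I|}d_I^*\,t^NXt^N\,d_I .
\end{equation}
Let $w$ be a vector of definite parity. Then $d_I^*t^Nw=\pm\,\ep(t^Nw)\,d_I^*u$, and $p^n\sum_It^{|I|}d_I^*uu^*d_I=W$. Also $\ep(t^Nw)W^{1/2}=W^{1/2}\ep(t^{N/2}w)$ by \eqref{eq:W}. Therefore
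\[
\mathcal M(ww^*)=\ep(t^Nw)\,W\,\ep(t^Nw)^*=W^{1/2}\,\ep(t^{N/2}w)\,\ep(t^{N/2}w)^*\,W^{1/2}.
\]
Apply this to $w=t^{|I|/2}d_Iz$, for which $t^{N/2}w=d_Iv$, and sum over $I$. This gives \eqref{eq:noise}.

Identity \eqref{eq:wick} is a form of Wick's theorem. We check its signs by proving, for all even $v$ and $v'$,
\begin{equation}\label{eq:polar}
\ep(v')^*\ep(v)=\sum_I(-1)^{|I|}\ep(d_Iv)\,\ep(d_Iv')^* .
\end{equation}
Both sides are sesquilinear. So we may take $v=d_C^*d_X^*u$ and $v'=d_C^*d_Y^*u$, where $C,X,Y$ are pairwise disjoint and $|X|\equiv|Y|\equiv|C|\pmod2$. The left side of \eqref{eq:polar} is
\[
d_Yd_Cd_C^*d_X^*=(-1)^{|X||Y|}d_X^*d_Y\prod_{j\in C}(1-n_j)=d_X^*d_Y\prod_{j\in C}(n_j-1).
\]
On the right side, only sets $I\subseteq C$ contribute. For these, $d_Iv=\pm d_{C\setminus I}^*d_X^*u$ and $d_Iv'=\pm d_{C\setminus I}^*d_Y^*u$, with the same sign. Since $d_X^*d_Y$ is even,
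\[
\ep(d_Iv)\,\ep(d_Iv')^*=d_{C\setminus I}^*\,d_X^*d_Y\,d_{C\setminus I}=d_X^*d_Y\prod_{j\in C\setminus I}n_j .
\]
Summing with the signs $(-1)^{|I|}$ proves \eqref{eq:polar}.

Every term of \eqref{eq:noise} is positive semidefinite, and the term $I=\emptyset$ is $RR^*$. The two bounds follow. \qed

\section{Proof of Theorem~\ref{thm:dimers}}

Odd operators on different copies anticommute, and even ones commute. So any number of copies of $\rho$ again satisfies Assumption~\ref{as:weak}. By Lemma~\ref{lem:criterion}, it is enough to prove \eqref{eq:criterion} for a single state satisfying the assumption. The inequality is homogeneous in $\rho$, so we ignore normalization.

\medskip
\noindent\emph{Reduction to one dimer product.}
If $\rho=VV^*$, the polar decomposition of $V$ gives $\|\rho^{1/2}X\rho^{1/2}\|_1=\|V^*XV\|_1$. Take the block row $V=[F_1\sigma_1^{1/2},\dots,F_L\sigma_L^{1/2}]$. Discarding the off-diagonal blocks of $V^*XV$ does not increase the trace norm, so
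\[
\|\rho^{1/2}X\rho^{1/2}\|_1\ge\sum_l\|\sigma_l^{1/2}F_l^*XF_l\,\sigma_l^{1/2}\|_1 .
\]
Moreover $F_l^*A_xB_yF_l=(F_{l,A}^*A_xF_{l,A})(F_{l,B}^*B_yF_{l,B})$. Thus \eqref{eq:criterion} passes to sums and to local filters, and it suffices to treat one dimer product $\sigma$. Each dimer is a convex combination of the two operators $1\pm k_0\,i\xi_j\zeta_j$, and the sign can be absorbed in $\xi_j$. So we may assume that all $k_j=k_0$.

\medskip
\noindent\emph{Reduction to the algebra of the dimers.}
Let $\varphi$ be the normalized trace, and let $\xi_S,\zeta_T$ denote ordered products. The trace preserving conditional expectation onto the algebra generated by the $\xi_j$ and $\zeta_j$ is
\[
\mathsf E(X)=\sum_{S,T}\varphi\big((\xi_S\zeta_T)^*X\big)\,\xi_S\zeta_T .
\]
We have $\varphi(XY)=\varphi(X)\varphi(Y)$ for $X\in\cA$ and $Y\in\cB$, and $\varphi$ vanishes on odd operators. Hence, for $A\in\cA_0$ and $B\in\cB_0$, the operator $\mathsf E(A)$ is an even polynomial in the $\xi_j$, the operator $\mathsf E(B)$ is an even polynomial in the $\zeta_j$, and $\mathsf E(AB)=\mathsf E(A)\mathsf E(B)$.

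The map $\mathsf E$ is positive, commutes with multiplication by $\sigma^{1/2}$, and contracts the trace norm. Applying it to the four effects therefore preserves the left side of \eqref{eq:criterion} and does not increase the right side. Its range is a full matrix algebra of size $2^n$. We may thus work in the setting of Section~\ref{sec:dimers}, with $\rho=W$. By continuity, we may take the effects positive definite.

\medskip
\noindent\emph{Splitting the vacuum.}
Put $\hat A_x=\cN(A_x)$, $\hat B_y=\cN(B_y)$ and $\omega_{xy}=W^{1/2}A_xB_yW^{1/2}$. The map $\cN$ is unital, and it is positive on even operators by \eqref{eq:kraus}. So $\hat A_x$ and $\hat B_y$ are positive definite, and each $\hat A_x$ commutes with each $\hat B_y$. Also $\cN(A_xB_y)=\hat A_x\hat B_y$, and $\cN$ is self-adjoint for the trace inner product. Hence
\begin{equation}\label{eq:dual}
\tr[A_xB_y\,\cN(zz^*)]=\langle z,\hat A_x\hat B_yz\rangle,\qquad \tr\omega_{xy}=\langle u,\hat A_x\hat B_yu\rangle .
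\end{equation}
Let $K_x=\hat A_x\hat B_x$ and $z=(K_0+K_1)^{-1}K_1u$. The vectors $z$ and $u-z$ are even, and
\[
\langle z,K_0z\rangle+\langle u-z,K_1(u-z)\rangle=\langle u,(K_0^{-1}+K_1^{-1})^{-1}u\rangle .
\]
Set $D=K_0^{1/2}$, $X=\hat A_0^{-1/2}\hat A_1\hat A_0^{-1/2}$ and $Y=\hat B_0^{-1/2}\hat B_1\hat B_0^{-1/2}$. Then $X$ and $Y$ commute, and $K_1=DXYD$. For positive numbers, $ab/(1+ab)\le\sqrt{ab}/2\le(a+b)/4$. Therefore
\[
(K_0^{-1}+K_1^{-1})^{-1}=D\,XY(1+XY)^{-1}D\le\tfrac14D(X+Y)D=\tfrac14(\hat A_1\hat B_0+\hat A_0\hat B_1).
\]
With \eqref{eq:dual}, this gives
\begin{equation}\label{eq:split}
\langle z,K_0z\rangle+\langle u-z,K_1(u-z)\rangle\le\tfrac14\tr(\omega_{01}+\omega_{10}).
\end{equation}

\medskip
\noindent\emph{The measurement of the eavesdropper.}
Let $R=\ep(t^{N/2}z)$ and $T=(R+R^*)/2$. Then $T^2\le(RR^*+R^*R)/2$. Lemma~\ref{lem:main} and \eqref{eq:dual} give $\tr(\omega_{00}T^2)\le\langle z,K_0z\rangle$. Since $1-R=\ep(t^{N/2}(u-z))$, they also give $\tr(\omega_{11}(1-T)^2)\le\langle u-z,K_1(u-z)\rangle$. By \eqref{eq:split},
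\begin{equation}\label{eq:upper}
\tr(\omega_{00}T^2)+\tr(\omega_{11}(1-T)^2)\le\tfrac14\tr(\omega_{01}+\omega_{10}).
\end{equation}

Let $f_i$ and $g_i$ be the diagonal entries of $\omega_{00}$ and $\omega_{11}$ in an orthonormal eigenbasis of $T$. For every real $a$,
\[
f_ia^2+g_i(1-a)^2\ge\tfrac12\min(f_i,g_i)=\tfrac14(f_i+g_i-|f_i-g_i|).
\]
Also $\sum_i|f_i-g_i|\le\|\omega_{00}-\omega_{11}\|_1$. So the left side of \eqref{eq:upper} is at least $\frac14[\tr(\omega_{00}+\omega_{11})-\|\omega_{00}-\omega_{11}\|_1]$. Comparing the two bounds gives \eqref{eq:criterion}. \qed

\section{Proof of Theorems~\ref{thm:npt} and \ref{thm:gaussian}}

\noindent\emph{Proof of Theorem~\ref{thm:npt}.}
Since $\rho$ is even and does not commute with $\Pi_A$, its expansion contains a monomial that is odd on both sides. So there are odd Hermitian unitaries $\xi\in\cA$ and $\zeta\in\cB$ with $k:=\tr(\rho\,i\xi\zeta)\in(0,1]$. Let $\xi_j,\zeta_j$ be these operators on the $j$-th of $m$ copies, and put $P_j=i\xi_j\zeta_j$ and $P_S=\prod_{j\in S}P_j$.

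Restrict the joint state to the tensor product of the even polynomials in the $\xi_j$ and the even polynomials in the $\zeta_j$. With respect to the normalized trace, its density is $\sum_{|S|\text{ even}}k^{|S|}P_S$. Reversing the order of products is a transposition on the second factor, and it multiplies $\zeta_S$ by $i^{|S|}$ when $|S|$ is even. So the partially transposed density is
\[
\tfrac12\prod_j(1+ikP_j)+\tfrac12\prod_j(1-ikP_j),
\]
as in the formula of \citet{eisler2015}. The $P_j$ take all $2^m$ sign patterns. With $\theta=\arctan k\in(0,\pi/4]$, the eigenvalues are therefore
\begin{equation}\label{eq:pt}
(1+k^2)^{m/2}\cos\ell\theta,\qquad \ell=-m,-m+2,\dots,m .
\end{equation}
For the least $m$ with $m\theta>\pi/2$ we have $m\theta\le3\pi/4$, so the eigenvalue with $\ell=m$ is negative. Thus \eqref{eq:npt} holds with $X_i$ and $Y_i$ in these subalgebras. The same operators work for any larger number of copies. \qed

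\medskip
\noindent\emph{Proof of Theorem~\ref{thm:gaussian}.}
Use the decomposition of Lemma~\ref{lem:normal}. If $k(\rho)=0$, then $\rho=g_A^2g_B^2$. Otherwise $\sigma$ does not commute with $\Pi_A$, so neither does $\rho$, and Theorem~\ref{thm:npt} applies. This proves (i). Part (ii) is Theorem~\ref{thm:dimers} with $L=1$.

For (iii), the parties apply filters proportional to $g_A^{-1}$ and $g_B^{-1}$ to four copies, and use the strongest dimer of each. With positive probability they now hold four independent dimers of strength $k=k(\rho)$. Put $P_j=i\xi_j\zeta_j$. They measure $\xi_1\xi_2\xi_3\xi_4$ and $\zeta_1\zeta_2\zeta_3\zeta_4$, whose product is $P_1P_2P_3P_4$, and accept if the outcomes agree.

The three operators $i\xi_a\xi_b$ with $1\le a<b\le3$ are even Pauli operators of a qubit, and they commute with these measurements. The same holds for Bob, and $(i\xi_a\xi_b)(i\zeta_a\zeta_b)=-P_aP_b$. After acceptance, each $P_aP_b$ has expectation $2k^2/(1+k^4)$. In a separable two-qubit state, the sum of three such correlations has absolute value at most one. Here the absolute value is $6k^2/(1+k^4)$, which exceeds one for $k>\sqrt2-1$. So the two qubits are entangled, and every entangled two-qubit state is distillable \citep{horodecki1997}. \qed

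\section{Proof of Lemma~\ref{lem:cluster} and Theorem~\ref{thm:gibbs}}

\noindent\emph{Proof of Lemma~\ref{lem:cluster}.}
A \emph{cluster} is a nonempty $C\subseteq\mathcal E$ that is connected when intersecting sets are regarded as adjacent. Its support $V(C)$ is the union of its members. A family $\mathcal F$ of clusters is \emph{compatible} if their supports are pairwise disjoint, and $V(\mathcal F)$ is the union of these supports. Sums over $\mathcal F$ run over compatible families, including the empty one. Put $y_S=e^{\beta|h_S|}-1$ and $y(C)=\prod_{S\in C}y_S$.

For $T\subseteq\mathcal E$, let
\[
w(T)=\sum_{T'\subseteq T}(-1)^{|T\setminus T'|}\exp\Big(-\beta\sum_{S\in T'}h_S\Gamma_S\Big).
\]
Then $e^{-\beta H}=\sum_Tw(T)$. Even operators with disjoint supports commute, so $w(T)$ is the product of $w(C)$ over the components $C$ of $T$. Hence $e^{-\beta H}=\sum_{\mathcal F}\prod_{C\in\mathcal F}w(C)$.

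The operator $w(C)$ is Hermitian. It is the sum of the words in the exponential series that use every member of $C$ and no other. So it is a real combination of the $\Gamma_S$ with $S\subseteq V(C)$, and the absolute values of its coefficients sum to at most $y(C)$. Thus $w(C)=y(C)G_C$, where $G_C$ is a convex combination of operators $\pm\Gamma_S$ with $S\subseteq V(C)$.

Put $\pi(C)=y(C)/k_0$, so that $w(C)=\pi(C)(1+k_0G_C)-\pi(C)$. Expanding the products gives
\begin{equation}\label{eq:shearer}
e^{-\beta H}=\sum_{\mathcal F}Z\big(V(\mathcal F)^c\big)\prod_{C\in\mathcal F}\pi(C)(1+k_0G_C),
\end{equation}
where
\[
Z(X)=\sum_{\mathcal F:\,V(\mathcal F)\subseteq X}\ \prod_{C\in\mathcal F}(-\pi(C)).
\]
It remains to show that $Z(X)>0$ for every set of indices $X$.

Let $\eta=1/((1+k_0)r)$. Since $\beta J\le1/(20r)\le1/40$ and $k_0/(1+k_0)>0.146$, every index $x$ satisfies
\begin{equation}\label{eq:small}
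e\sum_{S\ni x}y_S\le e\,(e^{\beta J}-1)\le\frac{0.14}{r}\le k_0\eta .
\end{equation}
Define
\[
f_m(x)=1+\sum_{C:\,x\in V(C),\ |C|\le m}y(C)\,e^{\eta r|C|}.
\]
We show that $f_m(x)\le e^{k_0\eta}$ by induction on $m$, starting from $f_0=1$. Given a cluster $C$ with $x\in V(C)$, remove its members that contain $x$. Each remaining component meets a removed set $S$ at some index $x'$, and we assign it to one such pair $(S,x')$. Different components have disjoint supports, so they receive different pairs. It follows that
\[
f_m(x)\le\prod_{S\ni x}\Big(1+y_Se^{\eta r}\prod_{x'\in S}f_{m-1}(x')\Big)\le\exp\Big(e^{(1+k_0)\eta r}\sum_{S\ni x}y_S\Big)\le e^{k_0\eta},
\]
by the induction hypothesis and \eqref{eq:small}. Now $|V(C)|\le r|C|$, and $e^{k_0\eta}-1\le k_0(e^\eta-1)$ by convexity. Therefore
\begin{equation}\label{eq:kp}
\sum_{C:\,x\in V(C)}\pi(C)\,e^{\eta|V(C)|}\le e^\eta-1 .
\end{equation}

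We prove by induction on $|X|$ that $Z(X)\ge e^{-\eta}Z(X\setminus\{x\})>0$ for all $x\in X$, starting from $Z(\emptyset)=1$. Separating the cluster whose support contains $x$ gives
\[
Z(X)=Z(X\setminus\{x\})-\sum_{C:\,x\in V(C)\subseteq X}\pi(C)\,Z(X\setminus V(C)).
\]
By the induction hypothesis, $Z(X\setminus V(C))\le e^{\eta(|V(C)|-1)}Z(X\setminus\{x\})$. By \eqref{eq:kp}, the sum is then at most $(1-e^{-\eta})Z(X\setminus\{x\})$, which completes the induction. Expanding each $G_C$ in \eqref{eq:shearer} proves the lemma. \qed

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:gibbs}.}
Consider one product in Lemma~\ref{lem:cluster}. If $S_l$ contains an odd number of indices of Alice, then $\pm\Gamma_{S_l}=i\xi_l\zeta_l$ with odd Hermitian unitary monomials $\xi_l\in\cA$ and $\zeta_l\in\cB$. These anticommute pairwise, because their supports are disjoint. So the factors of this kind form a dimer product with strengths $k_0$.

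For any other factor, $\pm\Gamma_{S_l}=G_AG_B$ with even Hermitian unitary monomials $G_A\in\cA_0$ and $G_B\in\cB_0$, and
\[
1+k_0G_AG_B=\sum_{a,b=\pm1}(1+k_0ab)\,\frac{1+aG_A}2\cdot\frac{1+bG_B}2 .
\]
The coefficients are positive. The local projections are even and commute with all other factors, so they can be absorbed in the filters of \eqref{eq:mixture}. Hence $\rho_\beta$ satisfies Assumption~\ref{as:weak}, and (i) follows from Theorem~\ref{thm:dimers}.

In (ii), $H$ does not commute with $\Pi_A$. For $\beta>0$, $H$ is a function of $\rho_\beta$, so $\rho_\beta$ does not commute with $\Pi_A$ either. It is therefore entangled, and Theorem~\ref{thm:npt} applies. \qed

\end{document}
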